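\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\calclayout
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\q}{\mathbf q}
\newcommand{\gau}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Boundary Harnack inequalities for operators of Kolmogorov type]{A short proof of the boundary Harnack inequalities for operators of Kolmogorov type with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give new and short proofs of the six main theorems of Litsg{\aa}rd and Nystr\"om on the operator
\[
\LL=\nabla_X\cdot(A(X,Y,t)\nabla_X)+X\cdot\nabla_Y-\partial_t
\]
in Lipschitz domains adapted to its Lie group. These include the backward Harnack inequality, the H\"older continuity of quotients of solutions up to the boundary, and the doubling property of parabolic measure. The estimate for quotients is derived from two interior facts, local boundedness of subsolutions and Harnack's inequality. The main step is the bound $\sup v/u\le c\|v^+\|_{L^p}\|1/u\|_{L^p}$, which holds in every open set and follows from a brief iteration of De Giorgi type. No fundamental solution, Green function or adjoint equation is used anywhere, and the constants depend explicitly on the ratio of the forward and backward reference values.
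\end{abstract}

\maketitle

\section{Introduction}

The operator
\[
\KK=\nabla_X\cdot\nabla_X+X\cdot\nabla_Y-\partial_t,\qquad (X,Y,t)\in\R^m\times\R^m\times\R=\R^{N+1},
\]
goes back to Kolmogorov \cite{K}. It diffuses only in the velocity $X$, and yet it is hypoelliptic, a phenomenon explained in general by H\"ormander \cite{H}. In kinetic theory, notably for the Landau equation, the diffusion matrix depends on the unknown, and one needs estimates which do not involve its regularity. This leads to
\begin{equation}\label{op}
\LL=\nabla_X\cdot(A(X,Y,t)\nabla_X)+X\cdot\nabla_Y-\partial_t,
\end{equation}
where $A$ is a real symmetric $m\times m$ matrix with
\begin{equation}\label{ell}
\kappa^{-1}|\xi|^2\le A(X,Y,t)\xi\cdot\xi\le\kappa|\xi|^2\qquad(\xi\in\R^m).
\end{equation}
The interior theory of $\LL$ is well understood. Local boundedness is due to Pascucci and Polidoro \cite{PP}, Harnack's inequality to Golse, Imbert, Mouhot and Vasseur \cite{GIMV}, and the weak Harnack inequality to Guerand and Imbert \cite{GI}. Short proofs of all three are in \cite{GM}.

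This paper concerns the behavior of solutions near the boundary of a domain
\begin{equation}\label{dom}
\Omega=\{(X,Y,t)=(x,x_m,y,y_m,t)\mid x_m>\psi(x,Y,t)\},
\end{equation}
where $\psi$ is Lipschitz in an intrinsic sense. For uniformly parabolic equations the corresponding theory is due to Fabes, Safonov, Yuan and others, see \cite{FS,FSY,SY}. For operators of Kolmogorov type, a Carleson estimate was proved in \cite{CNP}, and the full theory for $\KK$ in \cite{NP}. Litsg{\aa}rd and Nystr\"om \cite{LN} obtained it for $\LL$. Their central result is that, if $A$ and $\psi$ do not depend on $y_m$, then the quotient of two positive solutions vanishing on part of $\partial\Omega$ is H\"older continuous up to that part. As in \cite{LN}, we assume that $A$ is smooth, but no constant depends on its smoothness. We do not need the further assumption made there that $A$ is the identity outside a compact set.

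The proof in \cite{LN} starts from two-sided Gaussian bounds for the fundamental solution. It continues with boundary decay, the Dirichlet problem, a Carleson estimate, and a comparison between the Green function and parabolic measure which rests on a boundary energy estimate. These give a weak comparison principle. The backward Harnack inequality then requires the selection of an extremal scale and a second use of the Gaussian bounds. Nystr\"om \cite{N} has recently allowed, for $\KK$, a small dependence of $\psi$ on $y_m$. His argument takes the weak comparison principle of \cite{LN} as an input, as does the application to obstacle problems in \cite{JKO}. We do not treat that extension, nor boundaries in the variable $Y$, for which see \cite{KW}.

We prove the theorems of \cite{LN} by a much shorter route. For the estimate of quotients it has three steps.

First, if $u>0$ and $v$ are solutions in an \emph{arbitrary} open subset $D$ of the unit cylinder $Q_1$, and $v$ vanishes on $\partial D\cap Q_1$, then
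\begin{equation}\label{keyintro}
\sup_{D\cap Q_{1/2}}\frac vu\le c\,\|v^+\|_{L^p(D)}\,\|1/u\|_{L^p(D)}\qquad\text{for every }p>0.
\end{equation}
This follows from the local boundedness of the subsolutions $(v-\lambda u)^+$. In a Lipschitz domain, Harnack's inequality controls both norms when $p$ is small. So \eqref{keyintro} gives the weak comparison principle and, with $u\equiv1$, the Carleson estimate.

Second, a subsolution supported in a thin set is small compared with its supremum. From this we obtain, for a ratio $F(\rho)$ of forward to backward values at scale $\rho$, the recursion $F(\rho)\le C+\frac12F(2\rho)$. The backward Harnack inequality follows at once.

Third, both estimates hold around every point of $\overline\Omega$. Hence one oscillation argument covers boundary and interior points together. The bound for subsolutions supported in thin sets also yields the doubling property.

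Several ingredients have a history. De Silva and Savin \cite{DS1,DS2} proved the elliptic and parabolic weak comparison principles without Green functions. From them we take the derivation of the Carleson estimate from $L^p$ bounds with small $p$, and the use of subsolutions supported in a thin layer along the boundary. Raising $\lambda$ by summable amounts while the domain shrinks is reminiscent of the box argument of Bass and Burdzy \cite{BB}, see also \cite{A}. The quadratic recursion behind \eqref{keyintro} is De Giorgi's, and an iteration of his type on levels of a quotient appears in recent work of Hara \cite{Ha} on $p$-harmonic functions. Playing decay in a thin time slab against polynomial growth is the idea of \cite{FS,FSY}, and Safonov and Yuan \cite{SY} proved doubling for uniformly parabolic equations without Green functions. Harnack chains along admissible paths, the reference points, and the comparison of a solution with its translates in $y_m$ come from \cite{BP}, \cite{CNP} and \cite{NP}. No result of these papers, or of \cite{LN}, is used below. What is new, to our knowledge, is \eqref{keyintro} with its proof, the recursion of Section \ref{sec:back}, and the proof of doubling for $\LL$.

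\section{Preliminaries}

\subsection{Group law and metric}
We write points as $P=(X,Y,t)$, with $X=(x,x_m)$ and $Y=(y,y_m)$, and $e_m$ is the last unit vector of $\R^m$. The group law and the dilations are
\[
(\tilde X,\tilde Y,\tilde t)\circ(X,Y,t)=(\tilde X+X,\tilde Y+Y-t\tilde X,\tilde t+t),\qquad \delta_rP=(rX,r^3Y,r^2t),
\]
and $P^{-1}=(-X,-Y-tX,-t)$. With $\|P\|=|X|+|Y|^{1/3}+|t|^{1/2}$, the quasi-distance and the balls of \cite{LN} are
\[
d(P,P\circ W)=\tfrac12(\|W\|+\|W^{-1}\|),\qquad \B_r(P)=\{P'\mid d(P,P')<r\}.
\]
In the proofs we use instead $\gau P=\max\{|X|,|Y|^{1/3},|t|^{1/2}\}$ and the cylinders
\[
Q_r=\{W\mid\gau W<r\},\qquad Q_r(P)=P\circ Q_r,\qquad Q^-_r(P)=P\circ(Q_r\cap\{t\le0\}).
\]
Since $a^3+b^3+ab^2\le(a+b)^3$ for $a,b\ge0$, we have $\gau{P\circ W}\le\gau P+\gau W$. Moreover $\gau{W^{-1}}\le2\gau W$ and $\frac12\gau W\le d(P,P\circ W)\le4\gau W$. Thus
\begin{equation}\label{balls}
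Q_r(P)\circ Q_s\subset Q_{r+s}(P),\qquad Q_{r/4}(P)\subset\B_r(P)\subset Q_{2r}(P).
\end{equation}
Left translations preserve Lebesgue measure, and $|Q_r|=r^{\q}|Q_1|$ with $\q=4m+2$. We let $T_s=(0,se_m,0)$, so that $T_s\circ P=P\circ T_s$ is the point $P$ with $y_m$ increased by $s$.

\subsection{Geometry}
The set \eqref{dom} is a \emph{Lipschitz domain with constant $M$} if
\begin{multline}\label{lip}
|\psi(x,Y,t)-\psi(\tilde x,\tilde Y,\tilde t)|\le M\bigl(|x-\tilde x|+|y-\tilde y+(t-\tilde t)\tilde x|^{1/3}+|t-\tilde t|^{1/2}\\
+|y_m-\tilde y_m+(t-\tilde t)\psi(\tilde x,\tilde Y,\tilde t)|^{1/3}\bigr)
\end{multline}
for all values of the variables. Let $h(P)=x_m-\psi(x,Y,t)$ be the \emph{height} of $P$, so that $\Omega=\{h>0\}$. Then \eqref{lip} says exactly that, for $\hat P\in\partial\Omega$ and $W=(X,Y,t)$,
\begin{equation}\label{lip2}
|h(\hat P\circ W)-x_m|\le M(|x|+|y|^{1/3}+|t|^{1/2}+|y_m|^{1/3}).
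\end{equation}
Consequently, the substitution $W\mapsto P\circ\delta_rW$ preserves the class of Lipschitz domains with constant $M$, for any $P\in\R^{N+1}$ and $r>0$. It also preserves the class of operators \eqref{op}--\eqref{ell}, and independence of $y_m$. We use this whenever we move a point to the origin or set a radius equal to $1$.

\begin{lemma}\label{height}
Let $M_1=1+4M+M^{3/2}$. For all $P$ and $W=(X,Y,t)$,
\[
|h(P\circ W)-h(P)-x_m|\le\tfrac12|h(P)|+M_1\max\{|x|,|Y|^{1/3},|t|^{1/2}\}.
\]
In particular, $h$ has a constant sign in $Q_{|h(P)|/(4M_1)}(P)$.
\end{lemma}

\begin{proof}
Let $a=h(P)$. Then $P=\hat P\circ(ae_m,0,0)$ with $\hat P\in\partial\Omega$, and $P\circ W=\hat P\circ(X+ae_m,Y-tae_m,t)$. Apply \eqref{lip2} and Young's inequality $M|ta|^{1/3}\le\frac13|a|+\frac23M^{3/2}|t|^{1/2}$.
\end{proof}

We fix $\Lambda=(2M_1)^{3/2}$, so that $\Lambda-M_1\Lambda^{1/3}\ge1$. Any larger value would serve as well. The reference points are
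\[
A^\pm_\rho=(\Lambda\rho e_m,\mp\tfrac23\Lambda\rho^3e_m,\pm\rho^2),\qquad A_\rho=(\Lambda\rho e_m,0,0),
\]
and $A^\pm_\rho(P)=P\circ A^\pm_\rho$, $A_\rho(P)=P\circ A_\rho$. By Lemma \ref{height},
\begin{equation}\label{refh}
h(A^\pm_\rho(P))\ge\rho,\qquad h(A_\rho(P))\ge\rho\qquad\text{for all }P\in\overline\Omega,\ \rho>0.
\end{equation}

\subsection{Weak solutions}
A \emph{solution} is a function $u$ with $u,\nabla_Xu\in L^2_{\rm loc}$ and $\LL u=0$ in the sense of distributions. Let $V_1,\dots,V_m$ be the columns of $A^{1/2}$, viewed as vector fields in $X$. Then $\LL=\sum V_j^2+V_0$, where $V_0$ differs from $X\cdot\nabla_Y-\partial_t$ by a vector field in $X$. The fields $V_j$, $[V_j,V_0]$ and $V_0$ span $\R^{N+1}$. Hence all distributional solutions are smooth, by H\"ormander's theorem \cite{H}.

By a \emph{subsolution} in an open set $U$ we mean a uniform limit of functions $f_k\in C^\infty(U)$ with $\LL f_k\ge0$. If the limit is non-negative, we can add small constants to make $f_k\ge0$.

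\begin{lemma}\label{trunc}
Let $D\subset U$ be open sets. Let $w$ be a solution in $D$ with $\limsup w\le0$ at every point of $\partial D\cap U$. Then $w^+$, extended by zero, is a subsolution in $U$.
\end{lemma}

\begin{proof}
Take smooth convex functions $g_k$ which vanish on $(-\infty,1/k]$ and satisfy $|g_k(s)-s^+|\le2/k$. Then $g_k(w)$ vanishes near $\partial D\cap U$, so its extension by zero is smooth. Also $\LL g_k(w)=g_k''(w)A\nabla_Xw\cdot\nabla_Xw\ge0$.
\end{proof}

Positive parts are always extended by zero in this way.

\section{Statement of main results}

Throughout, $A$ is smooth and satisfies \eqref{ell}, and $\Omega$ is a Lipschitz domain with constant $M$. A constant is \emph{structural} if it depends only on $m$, $\kappa$ and $M$. The six theorems below are Theorems 3.1--3.6 of \cite{LN}.

\begin{theorem}\label{thm:dp}
For every $\varphi\in C_0(\partial\Omega)$ there is exactly one bounded solution $u\in C(\overline\Omega)$ in $\Omega$ with $u=\varphi$ on $\partial\Omega$. For every $P\in\Omega$ there is a unique probability measure $\omega(P,\cdot)$ on $\partial\Omega$, the parabolic measure, such that $u(P)=\int\varphi\,d\omega(P,\cdot)$ for all such $\varphi$.
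\end{theorem}

Uniqueness has to be understood among bounded solutions, as $u=x_m$ shows when $\LL=\KK$ and $\psi=0$.

\begin{theorem}\label{thm:holder}
There are structural $c\ge1$ and $\alpha\in(0,1)$ with the following property. If $P_0\in\partial\Omega$, and $u$ is a solution in $\Omega\cap\B_{2r}(P_0)$ vanishing continuously on $\partial\Omega\cap\B_{2r}(P_0)$, then
\[
|u(P)|\le c\Bigl(\frac{d(P,P_0)}r\Bigr)^\alpha\sup_{\Omega\cap\B_{2r}(P_0)}|u|\qquad\text{for }P\in\Omega\cap\B_{r/c}(P_0).
\]
\end{theorem}

\begin{theorem}\label{thm:carleson}
There is a structural $c\ge1$ such that, if $u$ is as in Theorem \ref{thm:holder} and non-negative, and $0<\rho<r/c$, then $u\le c\,u(A^+_\rho(P_0))$ in $\Omega\cap\B_{2\rho/c}(P_0)$.
\end{theorem}

The remaining results require that
\begin{equation}\label{struct}
\text{$A$ and $\psi$ do not depend on $y_m$.}
\end{equation}
Given $P_0\in\partial\Omega$ and $r>0$, let $\rho_0=r/(4\Lambda)$. Any smaller multiple of $r$ would do. We write $u\in\mathcal S$ if $u$ is a non-negative solution in $\Omega\cap\B_{2r}(P_0)$ which vanishes continuously on $\partial\Omega\cap\B_{2r}(P_0)$ and has $u(A^-_{\rho_0}(P_0))>0$. For such $u$ we put
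\[
H(u)=1+\frac{u(A^+_{\rho_0}(P_0))}{u(A^-_{\rho_0}(P_0))}.
\]

\begin{theorem}\label{thm:back}
Assume \eqref{struct}. There is a structural $c_1\ge1$ such that, with $\rho_1=\rho_0/c_1$, every $u\in\mathcal S$ satisfies
\[
u(P)\le c_1H(u)^2\,u(A_\rho(\tilde P_0))
\]
for $\tilde P_0\in\partial\Omega\cap\B_{\rho_1}(P_0)$, $0<\rho<\rho_1$ and $P\in\Omega\cap\B_{\rho/c_1}(\tilde P_0)$.
\end{theorem}

\begin{theorem}\label{thm:quot}
Assume \eqref{struct}. There is a structural $c_1>1$ such that, with $\rho_1=\rho_0/c_1$, all $u,v\in\mathcal S$ satisfy
\[
\Bigl|\frac{v(P)}{u(P)}-\frac{v(P')}{u(P')}\Bigr|\le c_1H(u)H(v)\Bigl(\frac{d(P,P')}\rho\Bigr)^\sigma\frac{v(A_\rho(\tilde P_0))}{u(A_\rho(\tilde P_0))},\qquad\sigma=\frac1{c_1H(u)},
\]
for $\tilde P_0\in\partial\Omega\cap\B_{\rho_1}(P_0)$, $0<\rho<\rho_1$ and $P,P'\in\Omega\cap\B_{\rho/c_1}(\tilde P_0)$.
\end{theorem}

\begin{theorem}\label{thm:doub}
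Assume \eqref{struct}. There is a structural $c\ge1$ such that
\[
\omega\bigl(A^+_{c\rho_0}(P_0),\partial\Omega\cap\B_{2\rho}(\tilde P_0)\bigr)\le c\,\omega\bigl(A^+_{c\rho_0}(P_0),\partial\Omega\cap\B_{\rho}(\tilde P_0)\bigr)
\]
for all $P_0,\tilde P_0\in\partial\Omega$ and $\rho_0,\rho>0$ with $\B_\rho(\tilde P_0)\subset\B_{4\rho_0}(P_0)$.
\end{theorem}

\subsection{Structure of the paper}
Section \ref{sec:basic} quotes the interior estimates and derives what we need from them. Theorems \ref{thm:holder} and \ref{thm:dp} are proved in Sections \ref{sec:holder} and \ref{sec:dp}. Section \ref{sec:comp} contains \eqref{keyintro} and Theorem \ref{thm:carleson}. Theorems \ref{thm:back}, \ref{thm:quot} and \ref{thm:doub} are proved in Sections \ref{sec:back}, \ref{sec:quot} and \ref{sec:doub}. A reader interested only in Theorems \ref{thm:carleson}--\ref{thm:quot} can skip Sections \ref{sec:holder}, \ref{sec:dp} and \ref{sec:doub}.

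\medskip\noindent
{\bf Convention concerning constants.} Unless stated otherwise, $c$ is a structural constant which may change from line to line, and $a\lesssim b$ means $a\le cb$. Constants $c_K$, $C_K$ may depend on a parameter $K$ as well.

\section{Basic principles and estimates}\label{sec:basic}

\subsection{Interior estimates}
The next two lemmas are Proposition 12 and Theorem 5 of \cite{GM}, written in our coordinates. The position variable of \cite{GM} is $-Y$. The estimates apply to smooth functions and pass to uniform limits.

\begin{lemma}\label{locbd}
Let $p>0$. If $w\ge0$ is a subsolution in $Q_r(P)$, then
\[
w(P)\le c(m,\kappa,p)\,r^{-\q/p}\,\|w\|_{L^p(Q^-_r(P))}.
\]
\end{lemma}

\begin{lemma}\label{harnack}
There are $R_0\ge2$, $\eps_0\in(0,1/4)$, $\zeta>0$ and $c$, depending only on $m$ and $\kappa$, such that the following holds with $E=Q_{2\eps_0}((0,0,-1))$. If $u\ge0$ is a solution in $Q_{R_0}$, then $\sup_Eu\le c\inf_{Q_{\eps_0}}u$. If $u\ge0$ and $-u$ is a subsolution in $Q_{R_0}$, then $\|u\|_{L^\zeta(E)}\le c\inf_{Q_{\eps_0}}u$.
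\end{lemma}

In \cite{GM} the two sets are cylinders $Q_b^-((0,0,-a))$ and $Q^-_b(0)$ with numerical $a$ and $b$. To get the form above, shift time by $b^2/2$, dilate by $a^{-1/2}$ and shrink both sets. The second assertion of Lemma \ref{harnack} is needed only for Lemma \ref{decay}.

\begin{lemma}\label{thin}
Let $0<\rho\le r$ and $t_0\in\R$. Let $w\ge0$ be a subsolution in $Q_r(P)$ which vanishes outside $\Omega$, and also at all points of $Q_r^-(P)$ with $h\ge\rho$ and $|t-t_0|\ge25\rho^2$. Then
\[
w(P)\lesssim\frac\rho r\sup_{Q^-_r(P)}w.
\]
\end{lemma}

\begin{proof}
We may take $P=0$ and $r=1$. A line in the direction of $x_m$ meets $\{0<h<\rho\}$ in a segment of length $\rho$. So $\{w>0\}\cap Q_1^-$ has measure at most $c(\rho+\rho^2)$. Apply Lemma \ref{locbd} with $p=1$.
\end{proof}

\subsection{Harnack's inequality along admissible paths}
Let $L\ge1$. A path $\gamma(t)=(X(t),Y(t),t)$, $t_1\le t\le t_2$, is \emph{$L$-admissible} if $\dot Y=-X$, the function $X$ is $L$-Lipschitz, and $1/L\le t_2-t_1\le L$.

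\begin{lemma}\label{path}
There are $\eps,c>0$, depending only on $m$, $\kappa$ and $L$, with the following property. Let $\gamma$ be $L$-admissible, and let $u\ge0$ be defined in $\bigcup_tQ_{1/L}(\gamma(t))$. If $u$ is a solution, then
\[
\sup_{Q_\eps(\gamma(t_1))}u\le c\inf_{Q_\eps(\gamma(t_2))}u.
\]
If $-u$ is a subsolution, the same holds with $\inf_{Q_{1/L}(\gamma(t_1))}u$ on the left.
\end{lemma}

\begin{proof}
Let $s^2=(t_2-t_1)/n$ and $P^j=\gamma(t_1+js^2)$ for $0\le j\le n$. Choose $n=n(m,\kappa,L)$ so large that $Ls\le\min\{\eps_0^3,1/R_0\}$. By admissibility,
\[
P^j=P^{j+1}\circ(0,0,-s^2)\circ(X',Y',0)\qquad\text{with }|X'|\le Ls^2,\ |Y'|\le Ls^4.
\]
As $\gau{(X',Y',0)}\le\eps_0s$, we have $Q_{\eps_0s}(P^j)\subset P^{j+1}\circ\delta_sE$. Lemma \ref{harnack} in $Q_{R_0s}(P^{j+1})$ now gives $\sup_{Q_{\eps_0s}(P^j)}u\le c\inf_{Q_{\eps_0s}(P^{j+1})}u$ in the first case. In the second case it gives the same with an infimum on the left. Combine these $n$ inequalities and take $\eps=\eps_0/\sqrt{Ln}\le\eps_0s$.
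\end{proof}

\begin{lemma}\label{poly}
There are structural $\eta\in(0,1/4)$ and $\beta>0$ with the following property. Let $P\in\overline\Omega$, and let $u\ge0$ be a solution in $\Omega\cap Q_{2\Lambda\rho}(P)$. Then
\begin{equation}\label{half}
u(A^+_{\rho/2}(P))\lesssim u(A^+_\rho(P)),\qquad u(A^-_\rho(P))\lesssim u(A^-_{\rho/2}(P)).
\end{equation}
If $P'\in D:=\Omega\cap Q_{4\eta\rho}(P)$ and $\theta=\min\{1,h(P')/\rho\}$, then
\begin{equation}\label{polyb}
\theta^\beta u(A^-_\rho(P))\lesssim u(P')\lesssim\theta^{-\beta}u(A^+_\rho(P)).
\end{equation}
Finally, with $p=1/(2\beta)$, and provided $u(A^-_\rho(P))>0$ in the second estimate,
\begin{equation}\label{Lp}
\rho^{-\q/p}\|u\|_{L^p(D)}\lesssim u(A^+_\rho(P)),\qquad\rho^{-\q/p}\|1/u\|_{L^p(D)}\lesssim1/u(A^-_\rho(P)).
\end{equation}
\end{lemma}

\begin{proof}
Let $P=0$ and $\rho=1$. The paths $t\mapsto A^\pm_{\sqrt{|t|}}$, $\frac14\le\pm t\le1$, are $\Lambda$-admissible. They stay in $\overline{Q_\Lambda}$, and at height at least $\frac12$ by \eqref{refh}. By Lemmas \ref{height} and \ref{path}, with $L=8M_1\Lambda$,
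\begin{equation}\label{robust}
\sup_{Q_\eps(A^+_{1/2})}u\lesssim u(A_1^+),\qquad u(A_1^-)\lesssim\inf_{Q_\eps(A^-_{1/2})}u.
\end{equation}
This proves \eqref{half}. By the continuity of the group law we can fix $\eta$ so that $A^\pm_{1/2}(P')\in Q_\eps(A^\pm_{1/2})$ for all $P'\in Q_{4\eta}$.

Let $P'\in D$, and let $k\ge1$ be the least integer such that $s=2^{-k}$ satisfies $8M_1\Lambda s\le h(P')$. Then $2^k\lesssim1/\theta$. Using \eqref{robust} once, and \eqref{half} at $P'$ a total of $k-1$ times, we get
\[
u(A^+_s(P'))\le c^ku(A_1^+),\qquad u(A_1^-)\le c^ku(A_s^-(P')).
\]
By Lemma \ref{height}, $u$ is a solution in all of $Q_{2\Lambda s}(P')$. The path with $X(t)=\Lambda(2|t|-t^2)e_m$ and $Y(0)=0$, $|t|\le1$, passes through $A_1^-$, $0$ and $A_1^+$. It stays in $\overline{Q_\Lambda}$, and both its halves are $2\Lambda$-admissible. In coordinates centered at $P'$ and dilated by $1/s$, Lemma \ref{path} therefore gives
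\[
u(A_s^-(P'))\lesssim u(P')\lesssim u(A_s^+(P')).
\]
Now \eqref{polyb} follows, with $\beta=\log_2c$. Integrating first in $x_m$ we see that $\int_D\min\{1,h\}^{-1/2}\lesssim1$, and this gives \eqref{Lp}.
\end{proof}

From now on $\eta$, $\beta$ and $p$ are those of Lemma \ref{poly}. The next lemma connects any two suitably ordered points, at the price of a shift in $y_m$.

\begin{lemma}\label{shift}
Assume \eqref{struct}, and let $K\ge1$. There are $s_K>0$, $R_K\ge K$ and $c_K$, depending only on $m$, $\kappa$, $M$ and $K$, with the following property. Let $P_1,P_2\in Q_{K\rho}(P)$ have heights at least $\rho$, and times with $t_2-t_1\ge\rho^2$. Then $T_{s_K\rho^3}\circ P_1\in\Omega\cap Q_{R_K\rho}(P)$, and
\[
u(T_{s_K\rho^3}\circ P_1)\le c_K\,u(P_2)
\]
for every solution $u\ge0$ in $\Omega\cap Q_{R_K\rho}(P)$.
\end{lemma}

\begin{proof}
Let $P=0$, $\rho=1$ and $P_i=(x^i,x_m^i,y^i,y_m^i,t_i)$. Let $y(t)$ be the polynomial of degree at most three with $y(t_i)=y^i$ and $\dot y(t_i)=-x^i$ for $i=1,2$, and put $x=-\dot y$. Its coefficients are bounded in terms of $K$. Since $\psi$ does not depend on $y_m$, we may drop the last term in \eqref{lip}. Hence, on $[t_1,t_2]$,
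\[
|\psi(x(t),y(t),t)-\psi(x^i,y^i,t_i)|\le C_K|t-t_i|^{1/2},\qquad i=1,2.
\]
For $\lambda\ge\lambda_0:=\max\{2K,C_K^2\}$ define
\[
x_m(t)=\min_{i=1,2}\bigl(x_m^i+\lambda|t-t_i|\bigr),\qquad y_m(t)=y_m^2+\int_t^{t_2}x_m .
\]
Then $x_m(t_i)=x_m^i$, because $\lambda\ge2K$. The resulting path $\gamma$ has $\dot Y=-X$ and
\[
h(\gamma(t))\ge\min_{i=1,2}\bigl(1+\lambda|t-t_i|-C_K|t-t_i|^{1/2}\bigr)\ge\tfrac34 .
\]
It joins $T_{s(\lambda)}\circ P_1$ to $P_2$, where $s(\lambda)=y_m(t_1)-y_m^1$. The function $s$ is continuous, and $|s(\lambda)-\lambda(t_2-t_1)^2/4|\le4K^3$. As $1\le t_2-t_1\le2K^2$, it takes the value $s_K:=\lambda_0K^4+4K^3$ at some $\lambda\in[\lambda_0,4s_K+16K^3]$. For this $\lambda$ the path is $L$-admissible and lies in $Q_{R_K-1}$, with $L\ge8M_1$ and $R_K$ depending only on $m$, $M$ and $K$. Apply Lemmas \ref{height} and \ref{path}.
\end{proof}

\section{Boundary H\"older continuity: proof of Theorem \ref{thm:holder}}\label{sec:holder}

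\begin{lemma}\label{decay}
There is a structural $\alpha\in(0,1)$ such that, if $P_0\in\partial\Omega$ and $w\ge0$ is a bounded subsolution in $Q_r(P_0)$ vanishing outside $\Omega$, then
\[
\sup_{Q_\rho(P_0)}w\lesssim(\rho/r)^\alpha\sup_{Q_r(P_0)}w\qquad\text{for }0<\rho\le r.
\]
\end{lemma}

\begin{proof}
Let $P_0=0$, $r=2\Lambda$ and $S=\sup_{Q_r}w$. The path $\gamma(t)=(\Lambda te_m,-\frac12\Lambda t^2e_m,t)$, $-1\le t\le0$, is $L$-admissible with $L=4M_1\Lambda$. By Lemma \ref{height}, $h(\gamma(-1))\le-1$, and so $w=0$ in $Q_{1/L}(\gamma(-1))$. Lemma \ref{path}, applied to $S-w$, gives $S\le c\inf_{Q_\eps}(S-w)$. That is, $\sup_{Q_\eps}w\le(1-1/c)S$. Rescale and iterate.
\end{proof}

Theorem \ref{thm:holder} follows by applying this to $u^+$ and $(-u)^+$ in $Q_{r/2}(P_0)$, using Lemma \ref{trunc} and \eqref{balls}. We also obtain a maximum principle.

\begin{lemma}\label{maxpr}
Let $D\subset\Omega$ be open and $-\infty<t_0\le\infty$. Let $w$ be a solution in $D$ which is bounded above, with $\limsup w\le0$ at every point of $\partial D\cap\{t<t_0\}$. Then $w\le0$ in $D\cap\{t<t_0\}$.
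\end{lemma}

\begin{proof}
Let $\chi(t)\ge0$ be smooth, bounded, non-increasing, and zero for $t\ge t_1$, where $t_1<t_0$. We have $\LL(\chi f)=\chi\LL f-\chi'f$. So Lemma \ref{trunc} shows that $\chi w^+$ is a bounded subsolution in $\R^{N+1}$, and it vanishes outside $\Omega$. Letting $r\to\infty$ in Lemma \ref{decay} gives $\chi w^+=0$.
\end{proof}

\section{The Dirichlet problem: proof of Theorem \ref{thm:dp}}\label{sec:dp}

We use a theorem of Bony \cite[Th\'eor\`eme 5.2]{B}. Let $\sum V_j^2+V_0-1$ be an operator with smooth coefficients which satisfies H\"ormander's bracket condition, and assume that $V_1,\dots,V_m$ never vanish simultaneously. Let $D$ be a bounded open set which has, at each boundary point, an exterior tangent ball whose normal $\nu$ satisfies $\sum(V_j\cdot\nu)^2>0$. Then the Dirichlet problem in $D$ with continuous data has a solution in $C(\overline D)$. Since $\LL(e^tf)=e^t(\LL-1)f$, this applies to $\LL$.

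Choose smooth $\psi_k$ with $\psi<\psi_k<\psi+1/k$, and let
\[
D_k=\{\psi_k(x,Y,t)<x_m<k-|x|^2-|Y|^2-t^2\}\subset\Omega.
\]
This set is bounded, since $\psi$ grows at most linearly. It lies between two smooth graphs in the direction of $x_m$, so Bony's condition holds. Each compact subset of $\Omega$ lies in $D_k$ for large $k$.

Extend $\varphi$ to $\R^{N+1}$ as a function independent of $x_m$, and let $u_k$ be a solution in $D_k$ with data $\varphi$. By Lemma \ref{maxpr}, $|u_k|\le\sup|\varphi|$. For $P_0\in\partial\Omega$ let $o(r)=\sup_{Q_r(P_0)}|\varphi-\varphi(P_0)|$. Lemma \ref{decay}, applied to $(\pm(u_k-\varphi(P_0))-o(r))^+$, gives
\[
|u_k-\varphi(P_0)|\le o(r)+c(\rho/r)^\alpha\sup|\varphi|\qquad\text{in }D_k\cap Q_\rho(P_0),\quad 0<\rho\le r.
\]
Let $u$ be a weak-$*$ limit point of $u_k1_{D_k}$ in $L^\infty(\Omega)$. It solves the equation in the sense of distributions, hence it is smooth, and it inherits the last estimate. So $u$ is continuous in $\overline\Omega$ with boundary values $\varphi$.

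By Lemma \ref{maxpr}, $u$ is unique, and $\varphi\mapsto u(P)$ is a positive linear functional of norm at most $1$. The Riesz representation theorem gives $\omega(P,\cdot)$. If $0\le\varphi\le1$ and $\varphi=1$ on $\partial\Omega\cap Q_r(P_0)$, then Lemma \ref{decay} shows that $1-u(P)=O(r^{-\alpha})$ as $r\to\infty$. Thus the total mass is $1$. \qed

\section{A weak comparison principle and the proof of Theorem \ref{thm:carleson}}\label{sec:comp}

The following lemma is the heart of the paper. It holds for every $p>0$, with a constant depending only on $m$, $\kappa$ and $p$.

\begin{lemma}\label{key}
Let $D\subset Q_r(P)$ be any open set. Let $u>0$ and $v$ be solutions in $D$, with $v$ vanishing continuously on $\partial D\cap Q_r(P)$. If the norms on the right are finite, then
\[
\sup_{D\cap Q_{r/2}(P)}\frac vu\le c\,r^{-2\q/p}\,\|v^+\|_{L^p(D)}\,\|1/u\|_{L^p(D)}.
\]
\end{lemma}

\begin{proof}
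Let $P=0$ and $r=1$. By homogeneity it is enough to show that $v\le u$ in $D\cap Q_{1/2}$ when $\|1/u\|_{L^p(D)}=1$ and $\|v^+\|_{L^p(D)}$ is sufficiently small. For $j\ge0$ put
\[
w_j=\bigl(v-(1-2^{-j})u\bigr)^+,\qquad r_j=\tfrac12+2^{-j-2},\qquad a_j=\sup_{Q_{r_j}}w_j .
\]
Each $w_j$ is a subsolution in $Q_1$, by Lemma \ref{trunc}. Where $w_{j+1}>0$ we have $w_j\ge2^{-j-1}u$. Since also $w_{j+1}\le w_j$, it follows that
\[
w_{j+1}\le2^{j+1}\,w_j^2/u\quad\text{in }D,\qquad\text{and so}\qquad\|w_{j+1}\|_{L^p(Q_{r_j})}\le2^{j+1}a_j^2 .
\]
Apply Lemma \ref{locbd} at each point of $Q_{r_{j+1}}$, with radius $2^{-j-3}$. This gives
\[
a_{j+1}\le b^{\,j+1}a_j^2
\]
for some $b=b(m,\kappa,p)\ge2$. Lemma \ref{locbd} also gives $a_0\le c\|v^+\|_{L^p(D)}$, which we may assume to be at most $b^{-2}$. By induction, $a_j\le b^{-j-2}$. Hence $(v-u)^+\le w_j\to0$ in $D\cap Q_{1/2}$.
\end{proof}

\begin{lemma}\label{comp}
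Let $P\in\overline\Omega$, and let $u,v\ge0$ be solutions in $\Omega\cap Q_{2\Lambda\rho}(P)$. Assume that $u(A^-_\rho(P))>0$ and that $v$ vanishes continuously on $\partial\Omega\cap Q_{2\Lambda\rho}(P)$. Then
\[
u>0\quad\text{and}\quad\frac vu\lesssim\frac{v(A^+_\rho(P))}{u(A^-_\rho(P))}\qquad\text{in }\Omega\cap Q_{2\eta\rho}(P).
\]
\end{lemma}

\begin{proof}
By \eqref{polyb}, $u>0$ in $D=\Omega\cap Q_{4\eta\rho}(P)$. Insert \eqref{Lp} in Lemma \ref{key}.
\end{proof}

Theorem \ref{thm:carleson} is the case $u\equiv1$, in view of \eqref{balls}.

In the rest of this section and in the next two, we assume \eqref{struct} and normalize so that $P_0=0$ and $\rho_0=1$. Then $Q_{2\Lambda}\subset\B_{2r}(P_0)$. Every $u\in\mathcal S$ is positive in $\Omega\cap Q_{4\eta}$, by \eqref{polyb}. We can now remove the shift from Lemma \ref{shift}.

\begin{lemma}\label{noshift}
Let $u\in\mathcal S$. Let $P_1,P_2\in Q_{K\rho}(P)$ be as in Lemma \ref{shift}, and assume that $Q_{R_K\rho}(P)\subset Q_\eta$. Then $u(P_1)\le c_KH(u)\,u(P_2)$.
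\end{lemma}

\begin{proof}
Let $s=s_K\rho^3$ and $P_1'=T_s\circ P_1$. Both $P_1$ and $P_1'$ lie in $\Omega\cap Q_\eta$, so $\gau{T_{-s}}<2\eta$. By \eqref{struct}, $v=u(T_{-s}\circ\cdot)$ is a solution in $\Omega\cap Q_{2\eta}$ which vanishes continuously on $\partial\Omega\cap Q_{2\eta}$. Moreover $\|v\|_{L^p(\Omega\cap Q_{2\eta})}\le\|u\|_{L^p(\Omega\cap Q_{4\eta})}$. Lemma \ref{key} and \eqref{Lp} give $v\lesssim H(u)u$ in $\Omega\cap Q_\eta$. Hence $u(P_1)=v(P_1')\lesssim H(u)u(P_1')$, and Lemma \ref{shift} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:back}}\label{sec:back}

By \eqref{balls}, Theorem \ref{thm:back} is the special case $P\in\partial\Omega$ of the following lemma.

\begin{lemma}\label{back}
There is a structural $\rho_*\in(0,\eta/(4\Lambda))$ such that, for $u\in\mathcal S$, $P\in\overline\Omega\cap Q_{\eta/2}$ and $0<\rho\le\rho_*$,
\[
u(A^+_\rho(P))+\sup_{\Omega\cap Q_\rho(P)}u\lesssim H(u)\,u(A^-_\rho(P))\lesssim H(u)^2\,u(A_\rho(P)).
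\]
\end{lemma}

\begin{proof}
Let $K>\Lambda$ be a constant to be fixed below, and let $\rho_*=\eta/(8R_{2K})$. Then $Q_{R_{2K}\rho}(P)\subset Q_\eta$ for $\rho\le2\rho_*$. Write $t_P$ for the time coordinate of $P$, and for such $\rho$ put
\[
D_\rho=Q_{K\rho}(P)\cap\{t\le t_P+\rho^2\},\qquad S(\rho)=\sup_{\Omega\cap D_\rho}u,\qquad F(\rho)=\frac{S(\rho)}{u(A^-_\rho(P))}.
\]
The set $D_\rho$ contains $Q_\rho(P)$ and $A_\rho^+(P)$. So for the first inequality it suffices to show that $F\lesssim H(u)$.

Let $\rho\le\rho_*$. We use Lemma \ref{noshift} with $2K$ in place of $K$ and $P_2=A^-_\rho(P)$. It shows that
\[
u\le\lambda:=c_KH(u)\,u(A^-_\rho(P))\qquad\text{in }D_{2\rho}\cap\{h\ge\rho,\ t\le t_P-2\rho^2\}.
\]
If $P'\in D_\rho$, then $Q^-_{K\rho}(P')\subset D_{2\rho}$. Hence Lemma \ref{thin} applies to $(u-\lambda)^+$ in $Q_{K\rho}(P')$, with $t_0=t_P$, and gives $S(\rho)\le\lambda+cK^{-1}S(2\rho)$. Dividing by $u(A^-_\rho(P))$ and using \eqref{half}, we get
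\[
F(\rho)\le c_KH(u)+\frac cK\,F(2\rho).
\]
Here $c$ does not depend on $K$, and we fix $K$ so that $c/K\le\frac12$.

For $\rho_*<\rho\le2\rho_*$ we have $S(\rho)\lesssim u(A_1^+)$, by Lemma \ref{comp} with denominator $1$. We also have $u(A_\rho^-(P))\gtrsim u(A_1^-)$, by \eqref{refh} and \eqref{polyb}. So $F\lesssim H(u)$ on $(\rho_*,2\rho_*]$, and the recursion extends this bound to all smaller $\rho$.

The second inequality is Lemma \ref{noshift} with $P_1=A^-_\rho(P)$ and $P_2=A_\rho(P)$.
\end{proof}

\section{Proof of Theorem \ref{thm:quot}}\label{sec:quot}

Let $f=v/u$ and $G=v(A_1^+)/u(A_1^-)$. Lemma \ref{comp}, applied to $v/u$ and to $u/v$, gives
\begin{equation}\label{twosided}
\frac G{H(u)H(v)}\lesssim f\lesssim G\qquad\text{in }\Omega\cap Q_{2\eta}.
\end{equation}
Fix $P\in\Omega\cap Q_{\eta/4}$. For $\rho\le\eta$ let $O(\rho)$ be the oscillation of $f$ over $\Omega\cap Q_\rho(P)$, so that $O(\rho)\lesssim G$. We claim that
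\begin{equation}\label{osc}
O(2\eta\rho)\le\Bigl(1-\frac1{cH(u)}\Bigr)O(2\Lambda\rho)\qquad\text{for }0<\rho\le\rho_* .
\end{equation}
Let $a$ and $b$ be the infimum and supremum of $f$ over $\Omega\cap Q_{2\Lambda\rho}(P)$. We may assume that $a<b$. The functions $v-au$ and $bu-v$ are non-negative solutions in this set, and their sum is $(b-a)u$. So one of them, say $w$, satisfies $w(A_\rho^-(P))\ge\frac12(b-a)u(A_\rho^-(P))$. By Lemmas \ref{comp} and \ref{back},
\[
\frac uw\lesssim\frac{u(A^+_\rho(P))}{w(A^-_\rho(P))}\lesssim\frac{H(u)}{b-a}\qquad\text{in }\Omega\cap Q_{2\eta\rho}(P).
\]
Since $w/u$ equals $f-a$ or $b-f$, this proves \eqref{osc}.

Iterating \eqref{osc}, we get $O(\rho)\lesssim\rho^\sigma G$ for $\rho\le\eta$, with $\sigma=1/(c_1H(u))$ and any sufficiently large structural $c_1$. Therefore
\[
|f(P)-f(P')|\lesssim d(P,P')^\sigma\,G\qquad\text{for }P,P'\in\Omega\cap Q_{\eta/4}.
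\]
If $c_1$ is large, then $\B_{\rho/c_1}(\tilde P_0)$ and $A_\rho(\tilde P_0)$ lie in $Q_{\eta/4}$ for all $\tilde P_0$ and $\rho$ as in the theorem. By \eqref{twosided}, $G\lesssim H(u)H(v)f(A_\rho(\tilde P_0))$. As $\rho<1$, the theorem follows. \qed

\section{Proof of Theorem \ref{thm:doub}}\label{sec:doub}

Let $P_*=A_R^+(P_0)$, where $R\ge c_0\rho_0$ and $c_0$ is a large structural constant. We prove doubling for $\omega(P_*,\cdot)$ with a structural constant independent of $R$. The theorem then follows by taking $c$ larger than both constants.

Let $\tilde P_0=0$ and $\rho=1$. Comparing volumes gives $\rho_0\ge\frac14$, and $\gau{P_0},\gau{P_0^{-1}}<8\rho_0$ by \eqref{balls}. If $c_0$ is large, then $\eta R\ge10$ and $Q_{3\eta R}\subset Q_{4\eta R}(P_0)$. Moreover the time coordinate of $P_*$ exceeds $(\eta R)^2$, so the points $T_s\circ P_*$, $s\in\R$, lie outside $Q_{\eta R}$. We shall use twice that
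\begin{equation}\label{annulus}
Q_{r/2}(P)\subset Q_{3r}\setminus\overline{Q_r}\qquad\text{if }\gau P=2r.
\end{equation}

Let $u$ and $v$ be solutions of the Dirichlet problem with continuous data taking values in $[0,1]$. The data of $u$ equal $1$ in $Q_{1/8}$ and are supported in $Q_{1/4}$. The data of $v$ equal $1$ in $Q_4$ and are supported in $Q_5$. By \eqref{balls} it suffices to show that $v(P_*)\lesssim u(P_*)$.

\medskip\noindent
\emph{Step 1: bounds for $u$.} By Lemma \ref{decay}, applied to $1-u$, there is a structural $\eps\in(0,\eta)$ with $u(\eps e_m,0,0)\ge\frac12$. Using \eqref{polyb} at the origin and at $P_0$, we obtain
\begin{equation}\label{lower}
u(A^+_r)\gtrsim r^{-\beta}\quad\text{for }r\ge1,\qquad u(P_*)\gtrsim R^{-\beta}.
\end{equation}
Let $P\in\Omega\cap\partial Q_{\eta R}$. By \eqref{annulus}, $Q_{\eta R/4}(P)$ lies in $Q_{4\eta R}(P_0)$ and does not meet $Q_5$. So $u$, extended by zero, is a subsolution there. Lemma \ref{locbd} and \eqref{Lp} give $u(P)\lesssim u(P_*)$. By Lemma \ref{maxpr} this bound holds throughout $\Omega\setminus Q_{\eta R}$. In particular,
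\begin{equation}\label{transl}
u(T_s\circ P_*)\lesssim u(P_*)\qquad\text{for all }s\in\R.
\end{equation}

\noindent
\emph{Step 2: subtracting translates of $u$ from $v$.} Let $K\ge5\Lambda$ be a constant to be fixed below. For $j\ge0$ put $r_j=2^jK$ and $u_j=u(T_{-8^js_{3K}}\circ\cdot)$. By \eqref{struct}, $u_j$ is a solution in $\Omega$. Apply Lemma \ref{shift} to $u_j$, with $3K$ in place of $K$, $\rho=2^j$ and $P_1=A^+_{2^j}$. Together with \eqref{lower}, this gives a constant $C_K$ such that
\begin{equation}\label{ujlower}
C_Ku_j\ge2^{-j\beta}\qquad\text{in }Q_{3r_j}\cap\{h\ge2^j,\ t\ge2\cdot4^j\}.
\end{equation}
Let $\theta=2^{-\beta-1}$. We claim that, for a suitable $K$,
\begin{equation}\label{claim}
w_j:=v-C_K\sum_{i=0}^{j-1}2^{-i}u_i\le\theta^j\qquad\text{in }\Omega\setminus Q_{r_j}.
\end{equation}
This is clear for $j=0$. Assume that it holds for $j$. Then $w_{j+1}\le0$ at those points of the set in \eqref{ujlower} which lie outside $Q_{r_j}$. Furthermore $w_{j+1}\le v$, and $v$ vanishes on $\partial\Omega\setminus Q_5$ and, by Lemma \ref{maxpr}, for $t\le-25$.

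Let $P\in\Omega\cap\partial Q_{r_{j+1}}$. By \eqref{annulus}, Lemma \ref{thin} applies to $w_{j+1}^+$ in $Q_{r_j/2}(P)$, with $\rho=2^j$ and $t_0=0$. It gives $w_{j+1}(P)\le cK^{-1}\theta^j$. We fix $K$ so that $c/K\le\theta$. Then Lemma \ref{maxpr} yields \eqref{claim} for $j+1$.

\medskip\noindent
\emph{Step 3: conclusion.} Enlarging $c_0$, we may assume that $\eta R\ge K$. Choose $j\ge0$ with $r_j\le\eta R<r_{j+1}$. By \eqref{claim}, \eqref{transl} and \eqref{lower},
\[
v(P_*)\le\theta^j+C_K\sum_{i=0}^{j-1}2^{-i}u_i(P_*)\lesssim R^{-\beta}+u(P_*)\lesssim u(P_*).
\]
This completes the proof. \qed

\end{document}
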